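\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sone}{\mathrm S^1}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Quantitative measure equivalence and orbit equivalence]{Quantitative measure equivalence and orbit equivalence for unimodular locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

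\begin{document}

\begin{abstract}
By a theorem of Koivisto, Kyed and Raum, two unimodular, locally compact, second countable groups are measure equivalent exactly when their products with the circle are orbit equivalent. We study this statement under integrability conditions on the cocycles. For groups with property (T) we prove its $L^p$ version for all $0<p<\infty$, and we turn uniform measure equivalences into $L^\infty$ orbit equivalences. For general groups we disprove the $L^p$ version for all $0<p\leq\infty$. Indeed, amenable groups can be measure equivalent with any prescribed integrability while their products with the circle have no orbit equivalence of a prescribed, arbitrarily weak integrability. Moreover, there are $L^\infty$ measure equivalent solvable groups which are not quasi-isometric.
\end{abstract}

\maketitle

\section{Introduction}

Gromov's notion of measure equivalence \cite{gromov} is linked to ergodic theory by the fact that, for countable groups, it is the same as stable orbit equivalence \cite{furman}. Bader, Furman and Sauer \cite{BFS} extended the notion to unimodular, locally compact, second countable groups, and there the link is closer still. Koivisto, Kyed and Raum \cite[Theorem A]{KKR} proved that $G$ and $H$ are measure equivalent if and only if $G\times\Sone$ and $H\times\Sone$ admit orbit equivalent, essentially free, ergodic, probability measure preserving actions, and that the circles can be omitted when both groups are non-discrete.

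Both relations become sensitive to geometry once the cocycles are required to be bounded or integrable \cite{shalom, BFS, austin, DKLT}, and this quantitative theory has recently been developed for locally compact groups \cite{DLT, CP}. The orbit equivalence produced in \cite{KKR} comes with no control of its cocycles. Delabie, Llosa Isenrich and Tessera showed that the two fundamental domains of an integrable coupling can be made to overlap \cite[Proposition A.1]{DLT}, but an orbit equivalence requires them to coincide. For simply connected nilpotent Lie groups they proved that $L^1$ measure equivalence and $L^1$ orbit equivalence agree, and they expect the two relations to have the same critical exponent. Our aim is to decide whether the theorem of Koivisto, Kyed and Raum holds quantitatively.

Our first main result says that it does so, with no loss of integrability, in the presence of property (T). The terminology is explained in Section \ref{sec:couplings}; the doubling gauges include those defining $L^p$ for $0<p<\infty$.

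\begin{theoremletter}[see Theorem \ref{thm:gap}]\label{A}
Let $G$ and $H$ be unimodular, compactly generated, locally compact, second countable groups, one of which has property \emph{(T)}. For doubling gauges $\varphi$ and $\psi$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ and $H$ are $(\varphi,\psi)$-integrably measure equivalent.
\item[(ii)] $G\times\Sone$ and $H\times\Sone$ admit $(\varphi,\psi)$-integrably orbit equivalent, essentially free, ergodic, probability measure preserving actions.
\end{itemize}
If $G$ and $H$ are uniformly measure equivalent, then the orbit equivalence can be chosen to be $L^\infty$. If both groups are non-discrete, the circles can be omitted.
\end{theoremletter}

Property (T) is only used to obtain spectral gap, and Theorem \ref{thm:gap} applies to couplings with spectral gap between arbitrary groups. The idea of moving mass by means of a spectral gap is familiar from measurable equidecompositions; see \cite{GMP}.

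One would like to remove the extra hypothesis, perhaps at the price of some integrability. The next result shows that this is impossible, however large a loss one accepts.

\begin{theoremletter}\label{B}
For any two gauges $\Phi$ and $\varphi$ there are finitely generated amenable groups $\Gamma$ and $\Lambda$ with the following properties.
\begin{itemize}
\item[(i)] $\Gamma$ and $\Lambda$ are $\Phi$-integrably measure equivalent.
\item[(ii)] For no compact metrizable groups $K$ and $K'$ do $\Gamma\times K$ and $\Lambda\times K'$ admit $\varphi$-integrably orbit equivalent, essentially free, probability measure preserving actions.
\end{itemize}
\end{theoremletter}

For instance, there are two non-discrete, unimodular, amenable groups which are $L^p$ measure equivalent for all $p<\infty$ and $L^p$ orbit equivalent for no $p>0$. This should be distinguished from obstructions coming from the index of a coupling between discrete groups, such as the one in Dymarz's commensurable but not bi-Lipschitz equivalent lamplighter groups \cite{dymarz}. That obstruction disappears when circles are added.

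The case $p=\infty$ requires a different construction. For amenable unimodular groups, coarse equivalence is the same as uniform measure equivalence; see \cite{shalom} and \cite[Theorem D]{KKR}. A coupling is uniform if its cocycles are bounded and, in addition, its fundamental domains are at bounded distance from each other. We show that the second requirement cannot be dropped.

\begin{theoremletter}\label{C}
There are finitely generated solvable groups $\Gamma$ and $\Lambda$ which are $L^\infty$ measure equivalent but not quasi-isometric. In particular, $\Gamma\times\Sone$ and $\Lambda\times\Sone$ are not $L^\infty$ orbit equivalent.
\end{theoremletter}

The closest earlier example known to us is the orbit equivalence between a lamplighter group and a Baumslag--Solitar group in \cite{DKLT}, where one cocycle is bounded and the other is exponentially integrable.

Theorems \ref{B} and \ref{C} show that the $L^p$ version of \cite[Theorem A]{KKR} fails for every $0<p\leq\infty$. They do not concern nilpotent groups. We also do not know whether the assertion on uniform measure equivalence in Theorem \ref{A} holds without property (T); for amenable groups this is closely related to whether quasi-isometric groups always admit a measure-scaling quasi-isometry in the sense of \cite{GT}.

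Section \ref{sec:couplings} contains definitions and a pointwise estimate for integrable cocycles. Theorems \ref{A}, \ref{B} and \ref{C} are then proved in Sections \ref{sec:gap}, \ref{sec:amenable} and \ref{sec:bounded}, which are independent of one another.

\subsection*{Notation and conventions}
The letters $G$ and $H$ always denote unimodular, compactly generated, locally compact, second countable groups. We fix a Haar measure $\lambda_G$ and a compact, symmetric, generating identity neighbourhood $S_G$, and write $|g|$ for the word length. Measure spaces are standard Borel, `pmp' stands for `probability measure preserving', and $\PP$ and $\EE$ denote probability and expectation.

\section{Integrable measure equivalence couplings}\label{sec:couplings}

We begin with the integrability conditions, following \cite{DKLT, CP}.

\begin{defi}
A \emph{gauge} is a non-decreasing, unbounded function $\varphi\colon[0,\infty[\,\to[1,\infty[$. It is \emph{doubling} if $\varphi(2r)\leq C\varphi(r)$ for some $C$ and all $r$. A function $f\geq0$ on a probability space is \emph{$\varphi$-integrable} if $\varphi(f/A)$ is integrable for some $A>0$. A cocycle $c\colon G\times X\to H$ over a pmp action is \emph{$\varphi$-integrable}, with constant $A$, if
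\[
\int_X\varphi\big(|c(s,x)|/A\big)\dd\mu(x)\leq A\qquad\text{for all }s\in S_G,
\]
and \emph{bounded} if $\sup_{s\in S_G}\operatorname{ess\,sup}_x|c(s,x)|<\infty$.
\end{defi}

These notions do not depend on the generating sets, and finite sums of $\varphi$-integrable functions are $\varphi$-integrable. The gauge $1+r^p$ defines $L^p$. A doubling gauge satisfies $\varphi(nr)\leq Cn^\kappa\varphi(r)$ for all $n\geq1$ and suitable $C,\kappa$.

By \cite[Theorem 2.12]{KKR} it is enough to consider \emph{strict couplings} $(\Omega,\eta,X,\mu,Y,\nu,i,j)$. Thus $(\Omega,\eta)$ carries a measure preserving action of $G\times H$, and
\[
i\colon(G\times Y,\lambda_G\times\nu)\to(\Omega,\eta),\qquad j\colon(H\times X,\lambda_H\times\mu)\to(\Omega,\eta)
\]
are measure preserving Borel isomorphisms which are $G$- and $H$-equivariant, respectively. Rescaling the Haar measures, we take $\mu$ and $\nu$ to be probability measures. Introduce coordinates on $\Omega$ by $z=j(r_H(z),\pi_X(z))=i(r_G(z),\pi_Y(z))$. The coupling induces a pmp action $G\curvearrowright X$ and a cocycle $\omega_H\colon G\times X\to H$ such that
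\begin{equation}\label{eq:coord}
\pi_X((g,h).z)=g.\pi_X(z),\qquad r_H((g,h).z)=h\,r_H(z)\,\omega_H(g,\pi_X(z))^{-1},
\end{equation}
and symmetrically an action $H\curvearrowright Y$ and a cocycle $\omega_G\colon H\times Y\to G$. If the coupling is free or ergodic, so are these actions.

An \emph{orbit equivalence} between essentially free pmp actions $G\curvearrowright X$ and $H\curvearrowright Y$ is a measure preserving Borel isomorphism $\Delta\colon X_0\to Y_0$ between conull sets of points with trivial stabiliser such that $\Delta(G.x\cap X_0)=H.\Delta(x)\cap Y_0$ for all $x\in X_0$. Its two cocycles are given by $\Delta(g.x)=c(g,x).\Delta(x)$ and the analogous formula for $\Delta^{-1}$. The cocycle $c$ is \emph{strict on $X_0$}, meaning that the cocycle identity holds whenever the three points involved belong to $X_0$. The cocycles of a strict coupling are strict everywhere.

\begin{defi}
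A strict coupling, or an orbit equivalence, is \emph{$(\varphi,\psi)$-integrable} if its $H$-valued cocycle is $\varphi$-integrable and its $G$-valued cocycle is $\psi$-integrable. We say \emph{$\varphi$-integrable} if $\varphi=\psi$, and $L^\infty$ if both cocycles are bounded. A strict coupling is \emph{uniform} if $|\omega_H|$ and $|\omega_G|$ are bounded on $S_G\times X$ and $S_H\times Y$, and $|r_G|$ and $|r_H|$ are bounded on $j(\{e\}\times X)\cup i(\{e\}\times Y)$; cf.~\cite[Lemma 6.7]{KKR}.
\end{defi}

In the definition of integrability the group element is fixed before integrating. The next lemma allows it to depend on the point.

\begin{lem}\label{lem:ell}
Let $c\colon G\times X\to H$ be strict on a conull Borel set $X_0$ and $\varphi$-integrable with constant $A$. For every $n\geq1$ there is a Borel function $\ell_n\colon X\to[0,\infty]$ such that
\[
|c(g,x)|\leq\ell_n(x)+\ell_n(g.x)\qquad\text{whenever }|g|\leq n\text{ and }x,g.x\in X_0,
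\]
and
\[
\int_X\varphi\Big(\frac{\ell_n}{A(n+1)}\Big)\dd\mu\leq2A(n+1)\frac{\lambda_G(S_G^{n+1})}{\lambda_G(S_G)}.
\]
If $c$ is bounded, then $\ell_n$ is essentially bounded.
\end{lem}

\begin{proof}
Write $S=S_G$, and let $\ell_n(x)$ be the least integer $k\geq0$ for which
\[
\lambda_G\{g\in S^{n+1}\mid g.x\notin X_0\text{ or }|c(g,x)|>k\}<\lambda_G(S)/2,
\]
or $\infty$ if there is none. Let $|g|\leq n$ and $x,g.x\in X_0$, with $\ell_n$ finite at both points. Since $\lambda_G$ is right invariant, some $s\in S$ satisfies $sg.x\in X_0$, $|c(sg,x)|\leq\ell_n(x)$ and $|c(s,g.x)|\leq\ell_n(g.x)$. The cocycle identity now gives the first inequality.

For almost every $x$ we have $g.x\in X_0$ for almost all $g$, and then $|c(g,x)|\geq\ell_n(x)$ on a subset of $S^{n+1}$ of measure at least $\lambda_G(S)/2$. Writing $g\in S^{n+1}$ as a product of $n+1$ generators gives $\int_X\varphi\big(|c(g,x)|/(A(n+1))\big)\dd\mu\leq A(n+1)$. The remaining claims follow from Fubini's theorem.
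\end{proof}

The following reductions are routine; compare \cite{CP}.

\begin{lem}\label{lem:reduce}
\begin{itemize}
\item[(i)] If $G$ and $H$ have a $(\varphi,\psi)$-integrable (respectively uniform) coupling, then they have one which is also free and ergodic.
\item[(ii)] If $G$ and $H$, or $G\times\Sone$ and $H\times\Sone$, have $(\varphi,\psi)$-integrably orbit equivalent, essentially free, ergodic pmp actions, then $G$ and $H$ have a $(\varphi,\psi)$-integrable coupling.
\end{itemize}
\end{lem}

\begin{proof}
(i) The proof of \cite[Proposition 2.17]{KKR} first multiplies $\Omega$ by a free pmp action of $G\times H$, which merely composes the cocycles, $r_G$ and $r_H$ with coordinate projections. It then disintegrates $\eta$, $\mu$ and $\nu$ simultaneously into ergodic couplings with the same maps $i$ and $j$. Uniformity is clearly preserved. The two functions $\ell_1$ given by Lemma \ref{lem:ell} remain $\varphi$- and $\psi$-integrable in almost every component, and hence so do the cocycles.

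(ii) The coupling built from an orbit equivalence in \cite[Lemma 3.11]{KKR} has the same cocycles as the orbit equivalence. A coupling of $G\times\Sone$ and $H\times\Sone$ restricts to a coupling of $G$ and $H$ over $X\times\Sone$ and $Y\times\Sone$, whose cocycles are components of the original ones.
\end{proof}

Our examples use the standard passage from stable orbit equivalence to measure equivalence \cite{furman} in the following form.

\begin{lem}\label{lem:discrete}
Let $\Lambda\curvearrowright(Y,\nu)$ be a free pmp action of a finitely generated group. Let a finitely generated group $\Gamma$ act freely on a non-null Borel set $X\subset Y$, with $\Gamma.x=\Lambda.x\cap X$ for all $x\in X$. Let $\theta\colon X\to Y$ and $\theta'\colon Y\to X$ be Borel maps sending each point into its own $\Lambda$-orbit. Then there is a strict coupling whose cocycles are given by
\[
\theta(\gamma.x)=\omega_\Lambda(\gamma,x).\theta(x),\qquad\theta'(\lambda.y)=\omega_\Gamma(\lambda,y).\theta'(y).
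\]
\end{lem}

\begin{proof}
Let $\Gamma\times\Lambda$ act coordinatewise on $\Omega=\{(x,y)\in X\times Y\mid y\in\Lambda.x\}$. As $\nu$ is invariant, integrating the counting measure over either coordinate gives the same measure on $\Omega$. Put $j(\lambda,x)=(x,\lambda.\theta(x))$ and $i(\gamma,y)=(\gamma.\theta'(y),y)$.
\end{proof}

\section{Spectral gap and orbit equivalence}\label{sec:gap}

A pmp action $G\curvearrowright(X,\mu)$ has \emph{spectral gap} if there is $\varepsilon>0$ with $\sup_{s\in S_G}\|s.f-f\|_2\geq\varepsilon\|f\|_2$ for all $f\in L^2(X)$ of mean zero. In this section we deduce Theorem \ref{A} from the following statement.

\begin{thm}\label{thm:gap}
Let $\varphi$ and $\psi$ be doubling gauges and let $\Omega$ be a free, ergodic, strict, $(\varphi,\psi)$-integrable coupling such that $G\curvearrowright X$ and $H\curvearrowright Y$ have spectral gap. Then the product actions $G\times\Sone\curvearrowright X\times\Sone$ and $H\times\Sone\curvearrowright Y\times\Sone$ are $(\varphi,\psi)$-integrably orbit equivalent. If $G$ and $H$ are non-discrete, so are $G\curvearrowright X$ and $H\curvearrowright Y$. If $\Omega$ is uniform, these orbit equivalences can be chosen to be $L^\infty$.
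\end{thm}

The proof is divided into three lemmas. The first replaces the search for a common fundamental domain by the search for a measure, and it needs neither spectral gap nor doubling.

\begin{lem}\label{lem:criterion}
Let $\Omega$ be a free, strict, $(\varphi,\psi)$-integrable coupling of non-discrete groups. Suppose that $\sigma$ is a probability measure on $\Omega$ with $(\pi_X)_*\sigma=\mu$ and $(\pi_Y)_*\sigma=\nu$, for which $|r_H|$ is $\varphi$-integrable and $|r_G|$ is $\psi$-integrable. Then $G\curvearrowright X$ and $H\curvearrowright Y$ are $(\varphi,\psi)$-integrably orbit equivalent. If the coupling is $L^\infty$ and $|r_G|,|r_H|\in L^\infty(\sigma)$, then they are $L^\infty$ orbit equivalent.
\end{lem}

\begin{proof}
Every free Borel action has a cocompact cross section \cite[Theorem 2.4]{slutsky}, so there is a cross section $X_1\subset X$ with $S_G^n.X_1=X$ for some $n$. By the Lusin--Novikov theorem we can write $x=g(x).p(x)$ with Borel maps $g\colon X\to S_G^n$ and $p\colon X\to X_1$. By \cite[Proposition 3.6(2)]{KKR}, the injection $x\mapsto(g(x),p(x))$ carries $\mu$ to a restriction of the product of $\lambda_G$ with a finite measure on $X_1$. As $G$ is non-discrete, the conditional measures of $\mu$ over $p$ are non-atomic, and hence so are those of $\sigma$ over $p\circ\pi_X$. By Rokhlin's theorem \cite{rokhlin}, both $(X,\mu)$ and $(\Omega,\sigma)$ are therefore isomorphic over $X_1$ to $(X_1,p_*\mu)\times[0,1]$. We obtain a measure space isomorphism $\theta_X\colon(\Omega,\sigma)\to(X,\mu)$, and similarly $\theta_Y\colon(\Omega,\sigma)\to(Y,\nu)$, such that, after increasing $n$,
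\[
\theta_X(z)\in S_G^{2n}.\pi_X(z),\qquad\theta_Y(z)\in S_H^{2n}.\pi_Y(z)
\]
for all $z$ in a $\sigma$-conull Borel set $Z$ on which both maps are injective.

For $z,z'\in Z$, the points $\theta_X(z)$ and $\theta_X(z')$ lie in one $G$-orbit if and only if $z$ and $z'$ lie in one $G\times H$-orbit, and likewise for $\theta_Y$. Thus $\theta_Y\circ\theta_X^{-1}\colon\theta_X(Z)\to\theta_Y(Z)$ is an orbit equivalence. Let $c$ be its $H$-valued cocycle, and suppose that $\theta_X(z')=s.\theta_X(z)$ with $s\in S_G$. Then $\pi_X(z')=g.\pi_X(z)$ with $|g|\leq4n+1$, so by \eqref{eq:coord} we have $z'=(g,h).z$ for
\[
h=r_H(z')\,\omega_H(g,\pi_X(z))\,r_H(z)^{-1}.
\]
In particular $\pi_Y(z')=h.\pi_Y(z)$. Applying Lemma \ref{lem:ell} to $\omega_H$, we get
\[
|c(s,\theta_X(z))|\leq4n+|h|\leq F(z)+F(z'),\qquad F:=2n+|r_H|+\ell_{4n+1}\circ\pi_X.
\]
The function $F$ is $\varphi$-integrable, respectively essentially bounded, and does not depend on $s$. Since $s$ preserves $\mu$, the cocycle $c$ is $\varphi$-integrable, respectively bounded. The other cocycle is treated symmetrically.
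\end{proof}

\begin{lem}\label{lem:flow}
Suppose that $G\curvearrowright(X,\mu)$ has spectral gap and that $w\in L^\infty(X)$ is real with mean zero. Then there is a bounded Borel function $J\colon S_G^2\times X\to[0,\infty[$ such that
\[
\int_Xfw\dd\mu=\int_{S_G^2\times X}\big(f(g.x)-f(x)\big)J(g,x)\dd\lambda_G(g)\dd\mu(x)\qquad\text{for all }f\in L^1(X).
\]
\end{lem}

\begin{proof}
Define $\nabla f\in L^1(S_G^2\times X)$ by $\nabla f(g,x)=f(g.x)-f(x)$. For a Borel set $E\subset X$ and $s,g\in S_G$ we have $\mu(s.E\triangle E)\leq\mu(g.E\triangle E)+\mu(sg.E\triangle E)$. Averaging over $g$ and applying spectral gap to $1_E-\mu(E)$ yields $\|\nabla1_E\|_1\geq2\varepsilon'\mu(E)(1-\mu(E))$, with $\varepsilon'>0$ independent of $E$. Integrating over the superlevel sets of a real function $f$, we find
\[
\|\nabla f\|_1\geq\varepsilon'\iint|f(x)-f(x')|\dd\mu(x)\dd\mu(x')\geq\varepsilon'\Big\|f-\int f\dd\mu\Big\|_1.
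\]
So $\nabla f\mapsto\int fw\dd\mu$ is a well-defined bounded functional, and the Hahn--Banach theorem represents it by a bounded real function $J_0$. The involution $(g,x)\mapsto(g^{-1},g.x)$ preserves the measure and reverses the sign of $\nabla f$. Hence $J(g,x)=J_0^+(g,x)+J_0^-(g^{-1},g.x)$ is as required.
\end{proof}

\begin{lem}\label{lem:transport}
Suppose that $G\curvearrowright(X,\mu)$ has spectral gap, that $\varphi$ is doubling, and that $c\colon G\times X\to H$ is a strict $\varphi$-integrable cocycle. Let $v$ be a bounded probability density on $X$. Then there is a random pair $(g,x)\in G\times X$ such that $x$ has law $v\mu$, the point $g.x$ has law $\mu$, all moments of $|g|$ are finite, and $|c(g,x)|$ is $\varphi$-integrable. If $\inf v>0$, then $|g|$ can be taken to be bounded.
\end{lem}

\begin{proof}
Take $J$ from Lemma \ref{lem:flow} for $w=v-1$, and $B\geq2$ with $\int J(g,x)\dd\lambda_G(g)\leq B$ for all $x$. Put
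\[
t_n=(1-1/B)^n,\qquad\varepsilon_n=t_n-t_{n+1},\qquad v_n=t_n+(1-t_n)v,
\]
so that $\varepsilon_nB\leq v_n$. Let $x_0$ have law $\mu$. Given $x_n$, draw $g_n\in S_G^2$ according to the sub-probability density $\varepsilon_nJ(\,\cdot\,,x_n)/v_n(x_n)$, and call this a \emph{move} at time $n$. With the remaining probability put $g_n=e$. Set $x_{n+1}=g_n.x_n$.

If $x_n$ has law $v_n\mu$, then the law of $(g_n,x_n)$ restricted to the event of a move is $\varepsilon_nJ\cdot(\lambda_G\times\mu)$. By the choice of $J$, the point $x_{n+1}$ then has density $v_n+\varepsilon_nw=v_{n+1}$. By induction this holds for all $n$. A move at time $n$ has probability at most $t_n$, so the time of the last move has an exponential tail. The product $g_\infty=\cdots g_1g_0$ is thus almost surely finite, $|g_\infty|$ has finite moments, and $g_\infty.x_0$ has law $v\mu$.

Moreover, $|c(g_\infty,x_0)|\leq\sum_n|c(g_n,x_n)|\leq\max_n2(n+1)^2|c(g_n,x_n)|$, and only moves contribute. Since $\varphi$ is doubling,
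\[
\EE\,\varphi(|c(g_\infty,x_0)|)\leq\varphi(0)+C\sum_n(n+1)^{2\kappa}\varepsilon_n\|J\|_\infty\int_{S_G^2\times X}\varphi(|c|)\dd\lambda_G\dd\mu<\infty
\]
for suitable $C$ and $\kappa$. The pair $(g,x)=(g_\infty^{-1},g_\infty.x_0)$ has the required properties.

If $\inf v>0$, choose an integer $T\geq B/\inf v$ and run the same procedure for $T$ steps with $t_n=1-n/T$. Again $\varepsilon_nB\leq v_n$, and now $|g|\leq2T$.
\end{proof}

We can now assemble the proofs.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
For large $R$, the set $\Omega_R=\{|r_G|\leq R,\ |r_H|\leq R\}$ has positive, finite measure. Let $z$ be distributed according to the normalised restriction of $\eta$ to $\Omega_R$. The laws of $\pi_X(z)$ and $\pi_Y(z)$ have bounded densities with respect to $\mu$ and $\nu$. Apply Lemma \ref{lem:transport} to $\omega_H$ and $\omega_G$ with these densities, and draw $g\in G$ and $h\in H$ from the resulting conditional laws given $\pi_X(z)$ and $\pi_Y(z)$. Let $\sigma$ be the law of $(g,h).z$. By \eqref{eq:coord} it projects to $\mu$ and $\nu$, and
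\[
|r_H((g,h).z)|\leq|h|+R+|\omega_H(g,\pi_X(z))|.
\]
The right hand side is $\varphi$-integrable, because $\varphi$ grows at most polynomially. Symmetrically, $|r_G|$ is $\psi$-integrable for $\sigma$. If $\Omega$ is uniform, then $\Omega_R$ contains $j(S_H\times X)\cup i(S_G\times Y)$ for large $R$. Both densities are then bounded below, so we can take $|g|$ and $|h|$ bounded, and $|r_G|,|r_H|\in L^\infty(\sigma)$.

For non-discrete groups we conclude by Lemma \ref{lem:criterion}. In general we apply that lemma to the product coupling $\Omega\times\Sone\times\Sone$ of $G\times\Sone$ and $H\times\Sone$, and to the product of $\sigma$ with the normalised Haar measures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{lem:reduce}, (ii) implies (i), and a $(\varphi,\psi)$-integrable or uniform coupling may be assumed free and ergodic. Property (T) is a measure equivalence invariant \cite[Theorem C]{KKR}, so both groups have it. Compact generating sets are then Kazhdan sets \cite[Proposition 1.3.2]{BHV}, so the ergodic actions on $X$ and $Y$ have spectral gap and Theorem \ref{thm:gap} applies.
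\end{proof}

\section{Integrable orbit equivalence of amenable groups}\label{sec:amenable}

This section is devoted to Theorem \ref{B}. The two groups will have finite normal subgroups $N_m$ and $N'_m$ whose orders differ by a factor of about $1+2^{-m}$. A coupling tolerates this because the product of these factors converges, much as for the non-uniform lattices in \cite{BCGM}. We will see that a $\varphi$-integrable orbit equivalence does not.

\subsection{The groups and their coupling}
We use a variant of the diagonal products of Brieussel and Zheng \cite{BZ}. Let $P_0$ be a finitely generated group, $P=P_0\times\langle t\rangle$ with $\langle t\rangle\cong\ZZ$, and $S_P=S_{P_0}\cup\{t^{\pm1}\}$. Denote by $\chi\colon P\to\ZZ$ the projection and by $B_P(r)$ the ball of radius $r$. Let
\[
D(q)=\langle a,b\mid a^2,b^2,(ab)^{2q}\rangle,\qquad C(q)=\langle(ab)^2\rangle\cong\ZZ/q,\qquad V=D(1)\cong(\ZZ/2)^2,
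\]
and let $Q=V\wr P$ be the restricted wreath product. Fix positive integers $k_m,n_m,q_m$ with
\begin{equation}\label{eq:par}
n_1\cdots n_{m}\mid k_{m+1},\qquad n_m\geq\max\{2k_m,\Phi(17k_m)\},\qquad q_m=2^mn_m.
\end{equation}
In particular $k_{m+1}\geq2k_m$. Let $\Gamma$ be the subgroup of $Q\times\prod_{m\geq1}D(q_m)\wr(\ZZ/n_m)$ generated by
\begin{itemize}
\item the copy of $P$ given by $p\mapsto(p,(\chi(p)\bmod n_m)_m)$;
\item the element $\alpha$ which in every factor is the lamp $a$ at the origin;
\item the element $\beta$ which is the lamp $b$ at the origin in $Q$, and the lamp $b$ at position $k_m$ in the $m$-th factor.
\end{itemize}
Define $\Lambda$ in the same way with $q_m+1$ in place of $q_m$. Both groups are given the generating set $S_P\cup\{\alpha,\beta\}$. Put $N_m=C(q_m)^{\ZZ/n_m}$, $N'_m=C(q_m+1)^{\ZZ/n_m}$ and $L_m=\sum_{i\leq m}6n_i^2q_i$.

\begin{lem}\label{lem:kernel}
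The following statements hold for $\Gamma$, and also for $\Lambda$ with $N'_m$ in place of $N_m$.
\begin{itemize}
\item[(i)] The element $z_m=(t^{k_m}\alpha t^{-k_m}\beta)^2$ is the lamp $(ab)^2$ at position $k_m$ in the $m$-th factor, and $|z_m|\leq8k_m$.
\item[(ii)] The kernel of $\Gamma\to Q$ is $N=\bigoplus_mN_m$. Each $N_m$ is normal, and the elements of $N_1\cdots N_m$ have length at most $L_m$.
\item[(iii)] Every element of $N$ of length less than $k_m$ lies in $N_1\cdots N_{m-1}$.
\end{itemize}
\end{lem}

\begin{proof}
For $p\in P$, the commutator $[p\alpha p^{-1},\beta]$ is trivial in $Q$. In the $i$-th factor it is the lamp $(ab)^2$ at $k_i$ if $\chi(p)\equiv k_i\bmod n_i$, and it is trivial otherwise. This congruence forces $|\chi(p)|\geq k_i$, so it holds for finitely many $i$. For $p=t^{k_m}$ it holds only for $i=m$, which gives (i).

The kernel is normally generated by these commutators, because $\alpha$ and $\beta$ are involutions commuting with their own $P$-conjugates. The group $N_m$ is the direct product of the cyclic groups generated by $t^iz_mt^{-i}$ for $0\leq i<n_m$, and these generators have length at most $6n_m$. This proves (ii).

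A word of length less than $k_m$ never places an $a$ and a $b$ at the same position of the $i$-th factor when $i\geq m$, since $n_i\geq2k_i\geq2k_m$. As $\langle a\rangle$ and $\langle b\rangle$ meet $C(q_i)$ trivially, (iii) follows.
\end{proof}

In particular, $\Gamma$ and $\Lambda$ are amenable whenever $P_0$ is.

\begin{prop}\label{prop:ME}
The groups $\Gamma$ and $\Lambda$ are $\Phi$-integrably measure equivalent.
\end{prop}

\begin{proof}
Let $D(q)$ act on $\ZZ/4q=\{0,\dots,4q-1\}$, with $a$ exchanging $2i$ and $2i+1$, and $b$ exchanging $2i-1$ and $2i$. This action is free, $(ab)^2$ moves each point by $\pm4$, and the $C(q)$-orbits are the residue classes modulo $4$. Take a free pmp action $Q\curvearrowright Z$. Then $\Gamma$ and $\Lambda$ act freely on
\[
X=Z\times\prod_m\{0,\dots,4q_m-1\}^{\ZZ/n_m}\quad\text{and}\quad Y=Z\times\prod_m\{0,\dots,4q_m+3\}^{\ZZ/n_m},
\]
respectively, preserving the product probability measures. Since $\sum_mn_m/q_m<\infty$, the subset $X\subset Y$ is non-null. Let $\theta$ be the inclusion, and let $\theta'\colon Y\to X$ reduce the coordinates of the $m$-th factor modulo $4q_m$. Almost surely $\theta'$ changes finitely many coordinates, each by a multiple of $4$, so $\theta'(y)\in\Lambda.y$.

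Both maps intertwine the two actions of each generator other than $\beta$. For $\beta$ this fails only in the coordinate $k_m$ of the $m$-th factor, and only when that coordinate takes its smallest or largest value. This event has probability at most $1/q_m$. The discrepancy is then $\pm4$, and it is corrected by $z_m^{\pm1}$. Hence, almost surely,
\[
\theta(\beta.x)=\Big(\prod_{m\in M(x)}z_m^{\pm1}\Big)\beta.\theta(x),\qquad\theta'(\beta.y)=\Big(\prod_{m\in M'(y)}z_m^{\pm1}\Big)\beta.\theta'(y)
\]
for finite sets $M(x)$ and $M'(y)$, each containing $m$ with probability at most $1/q_m$. As $\theta'$ is the identity on $X$, it follows that $\Gamma.x=\Lambda.x\cap X$ off an invariant null set, so Lemma \ref{lem:discrete} applies. If $m$ is the largest index occurring in one of the two products, the corresponding cocycle value has length at most $17k_m$. Finally, $\sum_m\Phi(17k_m)/q_m<\infty$ by \eqref{eq:par}.
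\end{proof}

\subsection{The obstruction}
We will use that $P$ looks non-amenable up to a large radius $R$, in the sense that
\begin{equation}\label{eq:iso}
\#S_P\leq m\quad\text{and}\quad\|f\|_1\leq m\sum_{s\in S_P}\|s.f-f\|_1\quad\text{for all }f\geq0\text{ supported in }B_P(R).
\end{equation}
The next lemma says that a random element of $Q$ for which left multiplication can be compensated by short right multiplication must be short. Turning lamp configurations into almost equivariant measures on the base group is an idea from Ozawa's work on wreath products \cite{ozawa}.

\begin{lem}\label{lem:short}
For every $\delta>0$ and $\tau\colon\NN\to\NN$ there is an integer $r(\delta,\tau)\geq1$, independent of $P$, $m$ and $R$, with the following property. Assume \eqref{eq:iso}, and let $u$ be a random element of $Q$ with $\PP(|u|>R)\leq2\delta$. Suppose that for every $n\geq1$ and $\gamma\in Q$ with $|\gamma|\leq n$ there is a random element $u_\gamma$ with the same law as $u$ such that
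\[
\PP\big(|(\gamma u)^{-1}u_\gamma|>\tau(n)\big)\leq4\delta.
\]
Then $\PP(|u|>r(\delta,\tau))\leq172m^4\delta$.
\end{lem}

\begin{proof}
Write $\xi(u)\subset P$ for the support of the lamp configuration of $u$, and $p(u)\in P$ for its position. Call the event $|(\gamma u)^{-1}u_\gamma|\leq\tau(n)$ \emph{good}. On it, $\xi(u_\gamma)$ differs from $\xi(\gamma u)$ in at most $\tau(n)$ points, all lying in $p(\gamma u)B_P(\tau(n))$.

Consider a map $\Theta\colon Q\to\ell^1(P)$ such that each $\Theta(u)$ is non-negative, of norm at most $1$, and supported in $\xi(u)$. Then
\begin{equation}\label{eq:Theta}
\max_{s\in S_P}\EE\|\Theta(u_s)-s.\Theta(u)\|_1\leq\varepsilon\quad\Longrightarrow\quad\EE\|\Theta(u)\|_1\leq m^2(\varepsilon+6\delta).
\end{equation}
Indeed, $f=\EE[\Theta(u)1_{|u|\leq R}]$ is supported in $B_P(R)$ and lies within $2\delta$ of $\EE\,\Theta(u)$. Thus $\|s.f-f\|_1\leq\varepsilon+4\delta$, and \eqref{eq:iso} applies. Below we use the $2$-Lipschitz map $f\mapsto[f]=f/\max\{1,\|f\|_1\}$ on $\ell^1(P)$.

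\emph{There are few lamps.} Fix a positive integer $M\geq\tau(1)/\delta$ and put $\Theta(u)=[1_{\xi(u)}/M]$. On the good event $\|\Theta(u_s)-s.\Theta(u)\|_1\leq2\delta$, so we may take $\varepsilon=10\delta$ in \eqref{eq:Theta}. Hence
\[
\PP(\#\xi(u)\geq M)\leq16m^2\delta.
\]

\emph{The position is near the origin.} Let $\gamma=(at)^{2M}t^{-2M}$, which has length at most $6M$ and changes the lamps at $t^0,\dots,t^{2M-1}$. Put $r'=\tau(6M)+2M$. On the good event, if $|p(u)|>r'$ and $\#\xi(u)<M$, then more than $M$ of these $2M$ points lie in $\xi(u_\gamma)$. Applying the previous bound to $u$ and to $u_\gamma$ gives
\[
\PP(|p(u)|>r')\leq32m^2\delta+4\delta\leq36m^2\delta.
\]

\emph{The lamps are near the origin.} Fix an integer $r''\geq\max\{r'+\tau(1)+1,M/\delta\}$. For $y\in P$ put $w(y)=\min\{1,\max\{0,|y|/r''-1\}\}$, and let $\Theta(u)=[w1_{\xi(u)}]$. Suppose that the good event for $s\in S_P$ occurs, that $\#\xi(u)<M$ and that $|p(u)|\leq r'$. Then $\xi(u_s)$ and $s\xi(u)$ agree on the support of $w$, so $\|\Theta(u_s)-s.\Theta(u)\|_1\leq2M/r''\leq2\delta$. These assumptions fail with probability at most $56m^2\delta$, so we may take $\varepsilon=114m^2\delta$. Therefore
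\[
\PP\big(\xi(u)\not\subset B_P(2r'')\big)\leq120m^4\delta.
\]

Outside the three exceptional events we have $|u|\leq M(4r''+2)+r'$, and we take this number as $r(\delta,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We first choose the parameters. Put $\delta_m=2^{-m}/(400m^4)$, and for $m,n\geq1$ choose an integer $\rho_m(n)\geq n$ with
\[
\varphi\Big(\frac{\rho_m(n)}{2m(n+1)}\Big)\geq\frac{4(n+1)m^{n+1}}{\delta_m}.
\]
Let $r_m=r(\delta_m,\rho_m\circ\rho_m)$. So far everything depends only on $\varphi$. Next choose $k_m,n_m,q_m$ recursively so that \eqref{eq:par} holds and, with $L_0=0$ and $R_m=\rho_m(L_m)$,
\begin{equation}\label{eq:growth}
k_m>\rho_m(2r_m+2L_{m-1}),\qquad k_{m+1}>R_m+r_m.
\end{equation}
None of these numbers depends on $P_0$. By a theorem of Erschler \cite{erschler}, there are finitely generated amenable groups whose F{\o}lner function eventually exceeds any given function. We may thus choose $P_0$ amenable such that, for all large $m$, every $F\subset P_0$ with $\#F\leq m^{R_m}$ satisfies $\#F\leq m\sum_{s\in S_{P_0}}\#(sF\triangle F)$. Applying this to the intersections of the superlevel sets of $f$ with the cosets of $P_0$, we see that \eqref{eq:iso} holds with $R=R_m$ for all large $m$.

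The groups $\Gamma$ and $\Lambda$ are amenable, and (i) is Proposition \ref{prop:ME}. Suppose, contrary to (ii), that $G=\Gamma\times K$ and $H=\Lambda\times K'$ have $\varphi$-integrably orbit equivalent actions. Use the generating sets $S_\Gamma\times K$ and $S_\Lambda\times K'$, and identify the two conull sets by the orbit equivalence. We get one probability space $(X_0,\mu)$ whose orbits carry the two metrics $d_G(x,g.x)=|g|$ and $d_H(x,h.x)=|h|$.

Fix $m$ larger than $\#S_\Gamma$ and the integrability constants of both cocycles, and such that \eqref{eq:iso} holds for $R_m$. Write $\delta=\delta_m$ and $\rho=\rho_m$. Since $\lambda_G(S_G^{n+1})/\lambda_G(S_G)\leq m^n$, and likewise for $H$, Markov's inequality shows that each of the two functions $\ell_n$ from Lemma \ref{lem:ell} exceeds $\rho(n)/2$ with probability at most $\delta/2$. So there are sets $X(n)\subset X_0$ of measure at least $1-\delta$ such that, for $x,y\in X(n)$ in the same orbit,
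\begin{equation}\label{eq:modulus}
\min\{d_G(x,y),d_H(x,y)\}\leq n\quad\Longrightarrow\quad\max\{d_G(x,y),d_H(x,y)\}\leq\rho(n).
\end{equation}

Let $x$ have law $\mu$, let $z\in N'_m$ be uniform and independent of $x$, and put $y=z.x$. Then $y$ has law $\mu$ too; in particular it lies in $X_0$ almost surely, as will the other random points below. Define $u\in\Gamma$ by $x\in(\{u\}\times K).y$. Since $d_H(x,y)\leq L_m$, we have $\PP(|u|>R_m)\leq2\delta$.

Let $\gamma\in\Gamma$ with $|\gamma|\leq n$. Write $x'=\gamma.x=h.x$, where $h\in H$ depends only on $x$, and put $z'=hzh^{-1}$ and $y'=z'.x'=h.y$. As $N'_m$ is normal in $H$, the pair $(x',z')$ has the same law as $(x,z)$. The element $u_\gamma$ defined by $x'\in(\{u_\gamma\}\times K).y'$ therefore has the same law as $u$. With probability at least $1-4\delta$ we have $x,x'\in X(n)$ and $y,y'\in X(\rho(n))$. In that case \eqref{eq:modulus} gives first $|h|\leq\rho(n)$ and then $d_G(y,y')\leq\rho(\rho(n))$, so that $|(\gamma u)^{-1}u_\gamma|\leq\rho(\rho(n))$.

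Thus Lemma \ref{lem:short} applies to the image $\bar u\in Q$ of $u$. Put $r=r_m+L_{m-1}$. With probability at least $1-175m^4\delta\geq1-2^{-m-1}$ we have
\begin{equation}\label{eq:good}
|\bar u|\leq r_m,\qquad|u|\leq R_m,\qquad y\in X(2r).
\end{equation}
Fix $x$ such that \eqref{eq:good} holds for at least this proportion of the elements $z\in N'_m$. For such $z$, the element $u$ is the product of an element of $N$ of length at most $R_m+r_m<k_{m+1}$ and an element of length at most $r_m$. By Lemma \ref{lem:kernel} we can write $u=\zeta(z)w$ with $\zeta(z)\in N_m$ and $|w|\leq r$.

If $\zeta(z)=\zeta(\tilde z)$, then $d_G(z.x,\tilde z.x)\leq2r$. By \eqref{eq:modulus} and \eqref{eq:growth}, the element $\tilde zz^{-1}\in N'_m$ has length less than $k_m$, and it is trivial by Lemma \ref{lem:kernel}(iii). So $\zeta$ is injective, and
\[
1\geq(1-2^{-m-1})\frac{\#N'_m}{\#N_m}=(1-2^{-m-1})\Big(1+\frac1{q_m}\Big)^{n_m}\geq(1-2^{-m-1})(1+2^{-m})>1,
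\]
which is absurd.
\end{proof}

\section{Bounded cocycles and coarse equivalence}\label{sec:bounded}

We now prove Theorem \ref{C}, using central extensions of a lamplighter group of the kind introduced by Hall \cite{hall}. The notation of Section \ref{sec:amenable} is no longer in force.

Let $(k_m)_{m\geq1}$ be positive integers with $k_{m+1}\geq2k_m$, and let $(l_m)$ be a strictly increasing sequence of powers of $2$ with $l_m\geq2^{m+2}k_m$. Let $N=\bigoplus_m\ZZ/2$ have basis $(z_m)$. Each of the groups $\Gamma$ and $\Lambda$ is generated by an element $t$, involutions $a$ and $b$, and a central copy of $N$. Writing $a_i=t^iat^{-i}$ and $b_i=t^ibt^{-i}$, we impose
\[
[a_i,a_{i+k_m}]=z_m\quad\text{in }\Gamma\text{ and in }\Lambda,\qquad[b_i,b_{i+l_m}]=z_m\quad\text{in }\Lambda\text{ only},
\]
and we let all other pairs among the $a_i$ and $b_i$ commute. The actions constructed below show that $N$ embeds in both groups. The quotient is $L=(\ZZ/2)^2\wr\ZZ$ in both cases, so the groups are solvable. We use the generating set $\{e,a,b,t^{\pm1}\}$ and the left invariant word metric $d$.

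The \emph{lamps} and the \emph{height} $\chi\in\ZZ$ of an element are those of its image in $L$. Put $W=\ker\chi$, $W_I=\langle a_i,b_i\mid i\in I\rangle$ and $N(r)=\langle z_m\mid k_m\leq r\rangle$. The following facts hold in both groups, for integers $r\geq1$.
\begin{itemize}
\item[(a)] The elements of $N(r)$ have length at most $16r$, since $|z_m|\leq8k_m$.
\item[(b)] If $I$ is an interval of diameter $r$, then $N\cap W_I\subset N(r)$, as one sees by sorting a word. In particular, elements of $N$ of length at most $r$ lie in $N(r)$.
\item[(c)] An element with lamps and height in $[-r,r]$ agrees modulo $N$ with an element of length at most $9r+2$. Together with (a) and (b), this bounds lengths in $W_{[-r,r]}$ by $50r$.
\item[(d)] There is an isometric automorphism, the \emph{flip}, which inverts $t$ and fixes $a$, $b$ and $N$.
\end{itemize}

\subsection{A coupling with bounded cocycles}
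We first build an orbit equivalence whose cocycles make rare long jumps, and then spread the jumps out. The second step is an equivariant version of the Lipschitz extension method of Lang and Schlichenmaier \cite{LS}.

\begin{prop}\label{prop:bounded}
The groups $\Gamma$ and $\Lambda$ are $L^\infty$ measure equivalent.
\end{prop}

\begin{proof}
Let $X=\FF_2^\ZZ\times\FF_2^\ZZ\times(\ZZ_2\setminus\ZZ)\times\prod_{m\geq1}\FF_2$ with Haar measure, where $\ZZ_2$ denotes the $2$-adic integers, and write its points as $(f,f',o,v)$. Let $\Gamma$ act as follows:
\begin{itemize}
\item $t$ shifts $f$ and $f'$ one step to the right and adds $1$ to $o$;
\item $a$ changes $f(0)$ and adds $f(k_m)$ to $v_m$ for every $m$;
\item $b$ changes $f'(0)$, and $z_m$ changes $v_m$.
\end{itemize}
The relations are immediate. If we also let $b$ add $f'(l_m)$ to $v_m$ for every $m$, we obtain an action of $\Lambda$. Both actions are free and pmp.

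Let $I_m(o)$ be the interval $[y,y+l_m[$ with $y\equiv o\bmod l_m$ which contains $0$, and put
\[
B_m(f',o)=\sum_{i\in I_m(o)}f'(i)f'(i+l_m).
\]
Changing $f'(0)$ adds $f'(l_m)$ to $B_m$, while $t$ preserves $B_m$ unless $o\equiv0\bmod l_m$. We conjugate the $\Lambda$-action by the involution which adds $B_m$ to $v_m$ for all $m$. After this, $a$, $b$ and $N$ act in the same way in both groups. The two actions of $t$ at a point differ by a product of elements $z_m$ with $o\equiv0\bmod l_m$, and there are finitely many such $m$. So the two actions have the same orbits, and we denote the orbit metrics by $d_\Gamma$ and $d_\Lambda$.

The set $X_1=\{x\mid[-k_m,k_m]\subset I_m(o)\text{ for all }m\}$ has measure at least $1-\sum_m2k_m/l_m\geq1/2$. If a word of length $r$ is applied to $x\in X_1$ in the two actions, the results differ by an element of $N(r)$. Hence, by (a),
\begin{equation}\label{eq:lip}
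d_\Lambda(x,y)\leq17d_\Gamma(x,y)\quad\text{and}\quad d_\Gamma(x,y)\leq17d_\Lambda(x,y)\qquad(x\in X_1,\ y\in\Gamma.x).
\end{equation}
We will construct a Borel map $\theta\colon X\to X$ preserving each orbit such that $d_\Lambda(\theta(s.x),\theta(x))$ is bounded for the generators $s$ of $\Gamma$. The same construction with the groups exchanged gives $\theta'$, and Lemma \ref{lem:discrete} then completes the proof. In what follows $t$, $a$, $b$ and $W$ act through $\Gamma$.

The set $A(x)=\{n\mid t^n.x\in X_1\}$ depends only on $o$. By ergodicity of the odometer we may assume that it is unbounded in both directions. Call \emph{stations} of $x$ the elements of $A(x)$ and, for consecutive $n_0<n_1$ in $A(x)$, the integers $n_0+2^i$ and $n_1-2^i$ with $1\leq2^i\leq(n_1-n_0)/4$. If $D$ denotes the distance to $A(x)$, then consecutive stations $n<n'$ satisfy
\begin{equation}\label{eq:whitney}
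\tfrac12\max\{D(n),D(n')\}\leq n'-n\leq6\min\{D(n),D(n')\}+3.
\end{equation}

Suppose first that $0$ is a station of $x$, and put $r=6D(0)+3$. Let $x^*$ be the least point of the finite set $W_{[-r,r]}.x$ for a fixed Borel linear order, and let $n$ be the point of $A(x)$ nearest to $0$, the larger one in case of a tie. Put $\theta(x)=t^n.x^*\in X_1$. By (c) we have $d_\Gamma(x,\theta(x))\leq51r$.

For general $x$, let $n_-\leq0<n_+$ be consecutive stations, $\ell=n_+-n_-$ and $x_\pm=t^{n_\pm}.x$. By \eqref{eq:lip} and \eqref{eq:whitney} we have $\theta(x_+)=\lambda.\theta(x_-)$ with $\lambda\in\Lambda$ and $|\lambda|\leq C\ell$, for an absolute integer constant $C$. For each such pair $(\lambda,\ell)$ fix elements $e=\lambda_0,\dots,\lambda_\ell=\lambda$ with $|\lambda_{i+1}\lambda_i^{-1}|\leq C$, and put
\[
\theta(x)=\lambda_{-n_-}.\theta(x_-).
\]
This extends the previous definition, and $d_\Lambda(\theta(t.x),\theta(x))\leq C$. For $s\in\{a,b\}$ we have $(s.x)_\pm=s_{n_\pm}.x_\pm$ with $|n_\pm|\leq\ell$. By \eqref{eq:whitney}, the points $(s.x)_\pm$ and $x_\pm$ have the same representative $x_\pm^*$, so $\theta(s.x)=\theta(x)$.
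\end{proof}

\subsection{Quasi-isometries}
An \emph{$m$-quasi-isometry} is a map $F$ with $m$-dense image and $d(x,y)/m-m\leq d(Fx,Fy)\leq m\,d(x,y)+m$. The group $L$ has the Diestel--Leader graph $DL(4,4)$ as a Cayley graph. Eskin, Fisher and Whyte proved that quasi-isometries of this graph respect height, with a bound depending only on their constants. We use the following form of their result.

\begin{thm}[{\cite[Sections 2 and 6]{EFW1}, \cite[Section 2]{EFW2}}]\label{thm:EFW}
For every $m$ there is $C$ such that every $m$-quasi-isometry of $L$ maps points of equal height to points whose heights differ by at most $C$.
\end{thm}

This does not apply directly to $\Gamma$ and $\Lambda$, since $N$ is infinite. We transfer it at one large scale by compactness, and then pass to all scales.

\begin{prop}\label{prop:height}
The sequences $(k_m)$ and $(l_m)$ can be chosen so that every quasi-isometry $F$ from $\Gamma$ to $\Lambda$, or from $\Lambda$ to $\Gamma$, satisfies
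\[
\sup\big\{|\chi(Fx)-\chi(Fx')|\ \big|\ \chi(x)=\chi(x')\big\}<\infty.
\]
\end{prop}

\begin{proof}
Suppose that $k_1,l_1,\dots,k_m,l_m$ have been chosen. They determine the quotients $\Gamma_m$ and $\Lambda_m$ by $\langle z_i\mid i>m\rangle$, which map onto $L$ with finite kernel. Let $F$ be an $m$-quasi-isometry between $\Gamma_m$ and $\Lambda_m$, in either direction. Theorem \ref{thm:EFW}, applied to $F$ and a quasi-inverse, shows that $F$ induces on heights a quasi-isometry of $\ZZ$ with constants independent of $F$. Such a map is coarsely monotone. So there is an integer $E\geq2m$ such that each such $F$ has a sign $\varepsilon=\pm1$ with
\begin{equation}\label{eq:mono}
\varepsilon\big(\chi(Fy)-\chi(Fy')\big)\geq\frac{\chi(y)-\chi(y')}E-E\qquad\text{whenever }\chi(y)\geq\chi(y').
\end{equation}
Put $R=100mE^2k_m$. We choose $k_{m+1}>2RE$ so large that, whatever the later parameters are, the following holds: for every $m$-quasi-isometry $F$ between $\Gamma$ and $\Lambda$ and every $x$, there is a sign $\varepsilon(x)$ such that \eqref{eq:mono} holds for all $y,y'$ in the ball $B(x,R)$.

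To see that this is possible, note that by (b) the maps $\Gamma\to\Gamma_m$ and $\Lambda\to\Lambda_m$ are isometric on balls of radius less than $k_{m+1}/4$. Given counterexamples with $k_{m+1}\to\infty$, translate them so that $x=e$ and $F(e)=e$. A subsequence converges pointwise to an $m$-quasi-isometry between $\Gamma_m$ and $\Lambda_m$ which violates \eqref{eq:mono} for both signs, a contradiction. We then take any admissible $l_{m+1}$, and this completes the recursion.

Now let $F$ be a quasi-isometry between $\Gamma$ and $\Lambda$. It is an $m$-quasi-isometry for some $m$, and we use the corresponding $E$ and $R$. Neighbouring points have images at distance at most $E$. They also have the same sign, as one sees by testing \eqref{eq:mono} on $xt^{2E^2}$ and $x$. Composing $F$ with the flip if necessary, we may assume that all signs are $+1$. Put $p=\chi\circ F$.

Consider an infinite edge path from $x$ along which the height never increases and drops at least once in every three steps. By \eqref{eq:mono}, the function $p$ drops by at least $E$ over any $R$ steps and rises by at most $E$ over fewer steps. So $p\leq p(x)+E$ along the path and $p\to-\infty$. Consequently the lamps of the image never change at positions above $p(x)+2E$.

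Say that $x$ and $x'$ \emph{agree above} if they have the same height and the same lamps at all positions above that height. Then there are paths as just described, starting from $x$ and $x'$, which eventually pass through the points $xt^{-i}$ and $x\zeta t^{-i}$ for a fixed $\zeta\in N$. The images of these points stay at bounded distance while their heights tend to $-\infty$. It follows that
\begin{equation}\label{eq:agree}
Fx\text{ and }Fx'\text{ have the same lamps above }\max\{p(x),p(x')\}+2E.
\end{equation}

We claim that $|p(x)-p(x')|<RE$ whenever $x$ and $x'$ agree above. Suppose instead that $p(x')\leq p(x)-RE$. Put $n=m(30E+16k_m)$, so that $2n+1\leq R$, and let $y=xa_n$ and $y'=x'a_n$. These two points also agree above. Since $d(Fx',Fy')\leq RE$, we have $p(y')\leq p(x)$, and $Fx'$ and $Fy'$ have the same lamps above $p(x)$. Moreover $|p(y)-p(x)|\leq E$ by \eqref{eq:mono}. Using \eqref{eq:agree} for both pairs, we find that $Fx$ and $Fy$ have the same lamps above $p(x)+3E$.

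On the other hand, the path $t^nat^{-n}$ from $x$ to $y$ stays in $B(x,R)$ at heights at least $\chi(x)$. So $p\geq p(x)-E$ along it, and $Fx$ and $Fy$ have the same lamps below $p(x)-2E$. By (c), $(Fx)^{-1}Fy=w\zeta$ with $|w|\leq30E$ and $\zeta\in N$. Here $|\zeta|\leq RE+30E<k_{m+1}$, so (a) and (b) give $|\zeta|\leq16k_m$. Thus $d(Fx,Fy)\leq30E+16k_m<2n/m-m$, although $d(x,y)\geq2n$. This contradiction proves the claim.

Conjugating by the flips gives the same bound for points which agree below. For any two points of equal height there is a third point which agrees above with the first and below with the second. The supremum in the statement is therefore at most $2RE$.
\end{proof}

In $\Gamma$ the element $b$ centralises $W$. The next lemma shows that nothing in the coarse geometry of $\Lambda$ imitates left multiplication by such an element.

\begin{lem}\label{lem:rigid}
Let $\sigma\colon\Lambda\to\Lambda$ be a map and $C\geq1$ an integer. Suppose that $d(\sigma x,\sigma x')\leq C$ for neighbouring $x,x'$, that $|\chi(\sigma x)-\chi(x)|\leq C$ for all $x$, and that $d(\sigma x,x)\leq C$ for all $x\in W$. Then $\sup_{x\in\Lambda}d(\sigma x,x)<\infty$.
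\end{lem}

\begin{proof}
Thanks to the flip, it suffices to consider points of non-negative height. For $j\geq0$ put $W(j)=W_{[j-2C,j+2C]}$ and $\Pi_j=W(0)W(1)\cdots W(j)$. An element of $\Pi_j$ is a word in the $a_i$ and $b_i$ in which any two letters occurring in decreasing order of index have indices at most $4C$ apart. Sorting the word by index creates only commutators in $N(4C)$. Hence
\begin{equation}\label{eq:sort}
\text{two elements of }\Pi_j\text{ with the same lamps differ by an element of }N(4C).
\end{equation}

For $x\in W$, write $\sigma(xt^j)=x\,u_j(x)\,t^n$ with $u_j(x)\in W$ and $|n-j|\leq C$. Let $s\in\{a,b\}$. Since $xs_jt^j=xt^js$ is a neighbour of $xt^j$, the hypotheses give
\[
u_0(x)\in W(0),\qquad u_{j+1}(x)\in u_j(x)W(j),\qquad s_ju_j(xs_j)\in u_j(x)W(j).
\]
In particular $u_j(x)\in\Pi_j$ for all $x\in W$. Put $u'=u_j(xs_j)$. Both $s_ju'$ and $u's_j$ lie in $\Pi_j$, so $[s_j,u']\in N(4C)$ by \eqref{eq:sort}. The element $u'$ has no lamps above $j+2C$, and below $j-2C$ it has the same lamps as $u_j(x)$. Reading off the $z_m$-component of the commutator for $k_m>4C$, we see that $u_j(x)$ has no $a$-lamp at $j-k_m$ and no $b$-lamp at $j-l_m$.

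For a fixed position $i$, the lamp of $u_j(x)$ at $i$ is the same for all $j\geq0$ with $j>i+2C$. Taking $j=i+k_m$ and $j=i+l_m$ with $m$ large shows that it is trivial. So all lamps of $u_j(x)$ lie in $[j-2C,j+2C]$, and \eqref{eq:sort} gives $u_j(x)\in W(j)N(4C)$. Therefore $(xt^j)^{-1}\sigma(xt^j)=t^{-j}u_j(x)t^n$ ranges over a finite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose the parameters as in Proposition \ref{prop:height}. The groups are $L^\infty$ measure equivalent by Proposition \ref{prop:bounded}. Suppose that $F\colon\Gamma\to\Lambda$ is a quasi-isometry with quasi-inverse $F'$, and define a quasi-isometry of $\Lambda$ by $\sigma(y)=F(b\,F'(y))$. As $bF'(y)$ and $F'(y)$ have equal height, Proposition \ref{prop:height} shows that $\chi\circ\sigma-\chi$ is bounded.

In $\Gamma$ we have $x^{-1}bx=b_{-\chi(x)}$, so $d(bx,x)=2|\chi(x)|+1$. Hence the displacement of $\sigma$ is unbounded on $\Lambda$. It is bounded on $W$, because $\chi\circ F'$ is bounded there by Proposition \ref{prop:height}. This contradicts Lemma \ref{lem:rigid}, so $\Gamma$ and $\Lambda$ are not quasi-isometric.

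Finally, suppose that $G=\Gamma\times\Sone$ and $H=\Lambda\times\Sone$ were $L^\infty$ orbit equivalent, and use the generating sets $S_\Gamma\times\Sone$ and $S_\Lambda\times\Sone$. By Lemma \ref{lem:ell} there is a conull set on which points at distance $1$ for one orbit metric are at uniformly bounded distance for the other. By Fubini's theorem, the trace of a typical orbit on this set meets every $\Sone$-orbit within it, for both actions. The two metrics on this trace are then bi-Lipschitz equivalent, and they are quasi-isometric to $\Gamma$ and $\Lambda$, respectively. We have just seen that this is impossible.
\end{proof}

\end{document}
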